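\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\e{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf On algebraically integrable bodies\\ and curvatures of even multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A body in $\R^n$ is algebraically integrable if the volume that a hyperplane
cuts off from it depends algebraically on the hyperplane. We prove that a
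smooth body, convex or not, has this property whenever all principal
curvatures of its boundary have even multiplicities. This local condition is
necessary and sufficient for both the volume and the area of the segments to
be algebraic, and also for the volume cut off by spheres to be algebraic. It
settles Arnold's problem for tubes: a tube around a closed submanifold of
codimension at least two is algebraically integrable if and only if the
codimension is odd and the eigenvalues of all shape operators have even
multiplicities. Adjoint orbits of compact Lie groups provide examples.
\end{abstract}

\section{Introduction}

Let $K$ be a {\it smooth body} in $\R^n$, $n\ge2$, that is, a compact set
bounded by a connected $C^\infty$ hypersurface $M$. Convexity is not assumed.
For $\xi\in\R^n\setminus\{0\}$ and $t\in\R$, the volume and the area cut off
by the hyperplane $(x,\xi)=t$ are
$$V_K(\xi,t)=\vol_n(K\cap\{(x,\xi)\le t\}),\qquad
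S_K(\xi,t)=\vol_{n-1}(M\cap\{(x,\xi)\le t\}).$$
When $|\xi|=1$, the derivative $\partial_tV_K$ is the parallel section
function $A_{K,\xi}(t)$.

Archimedes found both quantities for the unit ball of $\R^3$. For $|\xi|=1$
and $|t|\le 1$ they equal $\pi(1+t)^2(2-t)/3$ and $2\pi(1+t)$. Balls in all
odd dimensions obey similar formulas, and the one for the volume carries over
to ellipsoids.

\begin{definition}
A function $g(z)$ of several real variables is {\it algebraic} if
$\Phi(z,g(z))\equiv0$ for a nonzero polynomial $\Phi$. A body $K$ is
{\it algebraically integrable} if $V_K$ is algebraic.
\end{definition}

Newton \cite{N} proved that no smooth oval in the plane is algebraically
integrable. Arnold \cite[Problems 1987-14, 1988-13, 1990-27]{Ar} asked which
smooth bodies in $\R^n$ are, and Vassiliev \cite{V1} showed that there are
none when $n$ is even. For odd $n$, Agranovsky \cite{A1} and Koldobsky,
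Merkurjev and Yaskin \cite{KMY} proved that only ellipsoids have section
functions that are polynomial in $t$. Shan \cite{S} recently deduced from this
that every algebraically integrable smooth {\it convex} body is an ellipsoid.
A survey of the subject is given in \cite{ABKVY}.

What remains of Arnold's problem is the non-convex case. Vassiliev \cite{V2}
considered tubes around even-dimensional spheres in odd-dimensional spaces. He
showed that their volume functions have finitely valued analytic
continuations, conjectured that they are algebraic, and asked for other
examples of this sort, proposing iterated tubes as candidates. In general form
the question reads as follows.

\begin{problem}\label{p:tube}
Which tubes around closed submanifolds of $\R^n$ are algebraically integrable?
\end{problem}

We also ask for the exact scope of the two results of Archimedes.

\begin{problem}\label{p:arch}
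For which smooth bodies $K$ are both $V_K$ and $S_K$ algebraic?
\end{problem}

We solve both problems in all dimensions. Let us say that $M$ has {\it even
multiplicities} if, at every point, each principal curvature of $M$ has even
multiplicity. Theorem \ref{t:main} shows that this condition is the answer to
Problem \ref{p:arch}. It also characterizes the bodies that stay algebraically
integrable under inversions, and the bodies from which spheres cut off
algebraic volumes. The section functions of these bodies are piecewise
polynomial, and with $n=2p+1$ we have
\begin{equation}\label{euler}
A_{K,\xi}^{(n-1)}(t)=\frac{(-\pi)^p\,(2p)!}{p!}\ \chi\big(K\cap\{(x,\xi)=t\}\big)
\end{equation}
for every hyperplane transversal to $M$, where $\chi$ is the Euler
characteristic. By Theorem \ref{t:tube}, the same condition is the answer to
Problem \ref{p:tube}. It is satisfied by Vassiliev's candidates and by many
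other bodies. For instance, every complex flag manifold has the homotopy type
of an algebraically integrable smooth body.

Even multiplicities are not necessary for $V_K$ alone to be algebraic, as
ellipsoids show. We do not classify the algebraically integrable bodies that
are not tubes and whose area function is not algebraic.

The main idea is to follow the stationary phase coefficients of $M$ along the
family of parallel hypersurfaces. They are rational functions of the distance,
and all but finitely many of them decay at infinity. Even multiplicities remove
their poles, so these coefficients vanish. The link between polynomial
integrability and finite stationary phase expansions is due to Agranovsky
\cite{A1,A2}, and exact expansions on adjoint orbits go back to Harish-Chandra
\cite{HC}; see also \cite{DH}. For the converse we adapt Shan's argument in
Lemma \ref{l:shan}, and then construct a wave supported on the parallel
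hypersurfaces. Waves of a related kind, with Dupin cyclides as fronts, were
found by Friedlander \cite{F}.

\section{Preliminaries}

We use semialgebraic sets as in \cite{BCR}. A continuous function on an open
semialgebraic set is algebraic if and only if it is semialgebraic, since over
each open cell of a suitable cylindrical decomposition it agrees with one of
the roots of $\Phi$. Smooth semialgebraic functions are real analytic
\cite[Proposition 8.1.8]{BCR}. Hence, if $M$ lies in the zero set of a nonzero
polynomial, it is analytic and semialgebraic. We then call $M$ {\it
algebraic}. The word {\it generic} means outside a proper algebraic subset.

Let $\nu$ be the outer unit normal of $M$, $d\sigma$ the area measure, and
$W=d\nu$ the shape operator. Its eigenvalues are the principal curvatures. The
following results of Vassiliev will be used; see \cite{V1} and
\cite[Section 2.1]{ABKVY}. {\it If a smooth body is algebraically integrable,
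then $n$ is odd, $M$ is algebraic, and $W$ has an even number of negative
eigenvalues wherever it is invertible.}

Put $x_\e=x+\e\nu(x)$,so that $dx_\e=(1+\e W)\,dx$. If $\e\ne0$ and $(x,\tau)\mapsto x_\tau$ is an
embedding for $\tau$ between $0$ and $\e$, then $x_\e(M)$ bounds a {\it
parallel body} $K_\e$. A curvature $\kappa$ of $M$ becomes
$\kappa/(1+\e\kappa)$ on $\partial K_\e$, and becomes
\begin{equation}\label{inversion}
\pm\big(|x-c|^2\kappa-2(x-c,\nu)\big)
\end{equation}
after the inversion in the unit sphere centered at $c\notin M$. Thus both
operations preserve multiplicities. When we speak of the {\it tube} of radius
$\e$ around a submanifold, we assume that the normal exponential map embeds the
bundle of closed normal discs of radius $\e$.

Suppose that a curvature $\kappa$ has constant multiplicity $m\ge2$ on an open
set. It is classical \cite[Chapter 2]{CR} that its eigenspaces are tangent to
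a foliation and that $\kappa$ is constant on each leaf. If $\kappa\equiv0$, the
leaves are open subsets of $m$-planes. If $\kappa\ne0$, let $u$ be local
coordinates on the space of leaves. Then $r=-1/\kappa$ and $z=x+r\nu$ depend
only on $u$, the map $z(u)$ is an immersion, and $(\nu,dz)=dr$. Therefore the
component $\nu_0$ of $\nu$ in the tangent space $T(u)$ of this immersion
depends only on $u$. We obtain local coordinates $(u,y)$ on $M$, with $y$ in an
open subset of the unit sphere $S^m\subset\R^{m+1}$, in which
\begin{equation}\label{canal}
\nu=\nu_0(u)+E(u)y,\qquad x_\e=z(u)+\rho\,\nu,\qquad \rho=\e-r(u).
\end{equation}
Here $E(u)$ is a positive multiple $\gamma(u)$ of an isometry from $\R^{m+1}$
onto $T(u)^\perp$.

Let $q(x)=\alpha|x|^2+(\xi,x)+\mathrm{const}$, and let $x_0$ be a critical
point of $q$ on $M$, so that $\nabla q(x_0)=s\nu(x_0)$ for some $s$. At this
point $\nabla q(x_\e)=(s+2\alpha\e)\nu$. Hence $x_0$ is a critical point of the
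function $q(x_\e)$ on $M$ for every $\e\in\R$, with Hessian
\begin{equation}\label{hess}
2\alpha(1+\e W)^2-(s+2\alpha\e)W(1+\e W)=(1+\e W)(2\alpha-sW).
\end{equation}
We need the functions $(x,\xi)$ and $q_c(x)=|x-c|^2$. If $M$ is algebraic and
$\xi$, $c$ are generic, these are Morse functions on $M$ whose critical points
avoid any given nowhere dense semialgebraic set. Their critical values are
distinct, because the gradient of a critical value with respect to $\xi$ or $c$
determines the critical point.

\begin{lemma}\label{l:index}
Let $n$ be odd. If for a dense set of $c\in\R^n$ the function $q_c$ has only
nondegenerate critical points of even index on $M$, then $M$ has even
multiplicities.
\end{lemma}

\begin{proof}
For $c=x+\e\nu(x)$ the Hessian of $q_c$ at $x$ is $2(1+\e W)$. A nondegenerate
critical point persists, with its index, when $c$ is perturbed. So $1+\e W$ has
even index whenever it is invertible, and each nonzero curvature has even
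multiplicity. Since $n-1$ is even, the same holds for the curvature $0$.
\end{proof}

Next we recall the method of stationary phase \cite[Theorem 7.7.5]{H}. Let
$\dim M=2p$, let $x_0$ be a nondegenerate critical point of index $\mu$ of a
smooth function $h$, and let $\omega$ be a smooth multiple of $d\sigma$. As
$\lambda\to\pm\infty$, the contribution of $x_0$ to
$\int_M e^{i\lambda h}\omega$ has the expansion
\begin{equation}\label{sp}
(\sgn\lambda)^\mu\, e^{i\lambda h(x_0)}\sum_{k\ge0}b_k\lambda^{-p-k},\qquad
b_k=(2\pi)^p\, i^{\,p-\mu}\,|\det h''(x_0)|^{-1/2}\Lambda_k .
\end{equation}
In local coordinates, $\Lambda_k$ is a universal polynomial in the entries of
$h''(x_0)^{-1}$ and the Taylor coefficients of $h$ and $\omega$. It is linear
in $\omega$ and homogeneous of degree $-k$ in $h$, and $\Lambda_0$ is the
density of $\omega$ at $x_0$.

\begin{lemma}\label{l:sp}
Let $M$, $h$ and $\omega$ be analytic, and let $h$ be a Morse function with
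critical points $x_j$ and distinct critical values $t_j$. Put
$I(t)=\int_{\{h\le t\}}\omega$.

{\rm (i)} If all indices are even and $b_k(x_j)=0$ for all $j$ and all $k>J$,
then
\begin{equation}\label{exact}
I(t)=\sum_j\sum_{k=0}^J \frac{b_k(x_j)}{i^{\,p+k}}\,\frac{(t-t_j)_+^{p+k}}{(p+k)!},
\qquad \int_Me^{ih}\omega=\sum_je^{it_j}\sum_{k=0}^Jb_k(x_j).
\end{equation}

{\rm (ii)} If some $x_j$ has odd index and $\omega(x_j)\ne0$, then $I$ is not
semialgebraic.
\end{lemma}

\begin{proof}
(i) The function $I$ is analytic at regular values. In analytic coordinates
near $x_j$ we have $h=t_j+|z'|^2-|z''|^2$. Outside a small ball
$|z|\le\delta$ the level $t_j$ is regular and transversal to the boundary of
the ball, so this part of $M$ contributes a function that is analytic at $t_j$.
Inside the ball, average over rotations of $z'$ and of $z''$. Both have even
dimension, so we get the integral of an analytic function of $s'=|z'|^2$ and
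$s''=|z''|^2$ over the polygon
$$s',s''\ge0,\qquad s'+s''\le \delta^2,\qquad s'-s''\le t-t_j$$
(at an extremum one variable is absent). On either side of $t_j$ the vertices
are affine functions of $t$. Hence $I$ extends analytically across $t_j$ from
each side. Integrating $\int e^{i\lambda t}dI(t)$ by parts and comparing with
(\ref{sp}), we see that all derivatives of $I$ have the same jumps as those of
the first sum in (\ref{exact}). The difference is analytic on $\R$ and vanishes
near $-\infty$, so it is zero. The same integration by parts gives the second
formula.

(ii) Let $\psi$ be a cutoff function equal to $1$ near $t_j$. By (\ref{sp}),
the Fourier transform of $(\psi I')^{(p-1)}$ is
$Ce^{i\lambda t_j}|\lambda|^{-1}+O(\lambda^{-2})$ with $C\ne0$. Therefore
$I^{(p)}(t)=C'\log|t-t_j|+O(1)$ with $C'\ne0$. A semialgebraic function cannot
have logarithmic growth.
\end{proof}

\section{Main results}

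We begin with the sufficiency of the condition. The first step is to show that
$M$ is algebraic. On the set where the multiplicities are locally constant this
is a result of Cecil, Chi and Jensen \cite{CCJ}; see \cite{Chi} for the more
general class of taut submanifolds. We give a direct proof.

\begin{lemma}\label{l:alg}
If $M$ has even multiplicities, then $M$ is algebraic.
\end{lemma}

\begin{proof}
Let $M_0$ be the dense open set near whose points the multiplicities are
constant and each curvature vanishes identically or not at all. Near
$x_0\in M_0$ there are $g\le n$ curvature foliations. Each has coordinates
$(u,y)$ in which $x$ is affine in $y$, where $y$ runs over an open subset of a
sphere or a plane. If $P$ is a polynomial of degree at most $k$, then all
$u$-derivatives of $P(x(u,y))$ are polynomials of degree at most $k$ in $y$. Such
a polynomial vanishes on the whole sphere or plane once it has a zero of order
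greater than $2k$ there, as one sees by restricting to great circles or lines.
So a zero of $P|_M$ of order at least $N$ forces a zero of order at least
$N-2k$ along the local leaf. Following the $g$ foliations in turn, we reach a
neighborhood of $x_0$. Thus a zero of order $2gk+1$ at $x_0$ makes $P|_M$ vanish
near $x_0$. This imposes $O(k^{n-1})$ linear conditions on a space of dimension
greater than $k^n/n!$. Hence, for some $k=k(n)$, a nonzero polynomial of degree
at most $k$ vanishes on $M$ near any given point of $M_0$.

For $x\in M$ consider the ideal of real polynomials whose restriction to $M$ is
flat at $x$. It is prime, and it has height at most one because $n-1$ of the
coordinates form a chart at $x$. Taking limits of normalized polynomials from
$M_0$, we see that it contains a nonzero element of degree at most $k$. So it is
generated by an irreducible polynomial $f_x$ of degree $d(x)\le k$. The same
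passage to the limit shows that $d$ is lower semicontinuous.

Let $\Omega$ be the open set of points $x$ near which $f_x$ vanishes on $M$. On
$\Omega$ the line $\R f_x$ is locally constant. Suppose that $\Omega\ne M$.
Choose $x_0\notin\Omega$ maximizing $d$ on $M\setminus\Omega$, and a connected
neighborhood $U$ of $x_0$ on which $d\ge d(x_0)$. Each component of
$\Omega\cap U$ has a boundary point $x\in U\setminus\Omega$. Its irreducible
polynomial is flat at $x$, and so is proportional to $f_x$. It follows that $d$
is constant on $U$.

Let $j^N_x$ be the $N$-jet along $M$ at $x$, restricted to polynomials of degree
at most $d$. For large $N$ the kernel of $j^N_{x_0}$ is $\R f_{x_0}$. For $x$
near $x_0$ the kernel of $j^N_x$ is then exactly $\R f_x$, so $f_x$ can be
chosen to depend smoothly on $x$. Differentiate the identity $j_x^Nf_x=0$ and
use $j_x^{N+1}f_x=0$. We find that the derivatives of $x\mapsto f_x$ lie in
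$\R f_x$. This line is therefore constant near $x_0$, and $x_0\in\Omega$, a
contradiction. Thus $\Omega=M$, and one polynomial vanishes on the connected
manifold $M$.
\end{proof}

The next lemma contains the main idea.

\begin{lemma}\label{l:key}
Let $M$ have even multiplicities, $\dim M=2p$. Let $x_0$ be a nondegenerate
critical point of $q(x)=\alpha|x|^2+(\xi,x)+\mathrm{const}$ on $M$, near which the
multiplicities are constant and $W$ is invertible. Let $P(x,\nu)$ be a
polynomial of degree at most $l$ in $x$ and at most one in $\nu$. Denote by
$b_k(\e)$ the coefficients {\rm(\ref{sp})} at $x_0$ for
$$h=q(x_\e),\qquad \omega=P(x_\e,\nu)\det(1+\e W)\,d\sigma .$$
Then $b_k(\e)$ is a polynomial in $\e$ of degree at most $p+l-k$. In
particular, $b_k(0)=0$ for $k>p+l$.
\end{lemma}

\begin{proof}
Let $\kappa_j$ be the distinct curvatures at $x_0$ and $m_j$ their
multiplicities. By (\ref{hess}), $b_k(\e)$ is defined for all real
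$\e\ne-1/\kappa_j$. Since the $m_j$ are even, in coordinates orthonormal at
$x_0$ we have
$$i^{-\mu}|\det h''|^{-1/2}=\prod_j\big((1+\e\kappa_j)(2\alpha-s\kappa_j)\big)^{-m_j/2}.$$
So $b_k$ is a single rational function of $\e$, and its only possible poles are
the points $-1/\kappa_j$.

We first let $\e\to+\infty$. We have
$$q(x_\e)=\alpha\e^2+\e\big((\nabla q,\nu)+q/\e\big).$$
By (\ref{hess}), the Hessian of $(\nabla q,\nu)$ at $x_0$ is the invertible
operator $W(2\alpha-sW)$. Also, $\omega$ is a polynomial in $\e$ of degree at
most $2p+l$. By homogeneity,
\begin{equation}\label{infty}
b_k(\e)=O(\e^{2p+l}\,\e^{-p-k})=O(\e^{p+l-k}).
\end{equation}

It remains to prove that $b_k$ is bounded near $\e_0=-1/\kappa$, where $\kappa$
is one of the $\kappa_j$. Let $m$ be its multiplicity. We use the coordinates
(\ref{canal}), in which $x_0=(u_0,y_0)$, and extend the formulas (\ref{canal})
to all $y\in S^m$. The phase is
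$$q(x_\e)=q(z)+\rho(\nabla q(z),\nu_0)+\alpha\rho^2+\rho\,(\eta(u),y),\qquad
\eta=E^*\nabla q(z).$$
Here $\eta(u_0)=(s+2\alpha\e_0)\gamma^2y_0\ne0$, because $2\alpha-s\kappa\ne0$.
Let $y(u)=\pm\eta/|\eta|$, with the sign chosen so that $y(u_0)=y_0$.

Up to a fixed sign, the density of $\det(1+\e W)\,d\sigma$ with respect to
$du\,dy$ is
$$\det(\nu,\partial_yx_\e,\partial_ux_\e)
=\rho^m\det(\nu,\partial_y\nu,\partial_uz+\rho\,\partial_u\nu).$$
The columns $\partial_y\nu$ span $E(y^\perp)$ and contribute the factor
$\gamma^m$. The other columns may then be projected onto $T(u)\oplus\R Ey$.
The projection of $\nu$ has components $(\nu_0,\gamma)$, which do not depend on
$y$. The components of the projection of $\partial_u\nu$ are affine in $y$,
because $|\nu|=1$ gives $(\partial_u\nu,Ey)=-(\partial_u\nu,\nu_0)$. Thus the
density is $\rho^m$ times a polynomial in $\rho$ and $\rho y$. The point $x_\e$
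is also affine in $\rho$ and $\rho y$, while $P$ has degree at most one in
$\nu$. Consequently $\omega$ is a finite sum of terms
\begin{equation}\label{terms}
g(u)\,\rho^{m+e}\,G(y)\,du\,dy,\qquad e\ge0,\quad \deg G\le e+1,
\end{equation}
with $g$ smooth and $G$ a polynomial.

Now we use Archimedes' computation on $S^m$. The coordinate $v=(y(u),y)$ has
density $C(1-v^2)^{(m-2)/2}$, which is a polynomial since $m$ is even. Hence
$$\int_{S^m}e^{i\tau(y(u),y)}G(y)\,dy=\int_{-1}^1e^{i\tau v}Q(u,v)\,dv
=\sum_{\pm}e^{\pm i\tau}\sum_{j=1}^{m+e}c_j^\pm(u)\,\tau^{-j},$$
where $Q$ is a polynomial in $v$ of degree at most $m+e-1$ and the $c_j^\pm$ are
smooth. The term with $e^{i\tau}$ is the stationary phase contribution of
$y(u)$. In our integral $\tau=\pm\lambda\rho|\eta|$, so the factor $\rho^{m+e}$
in (\ref{terms}) cancels all negative powers of $\rho$.

Fix $\e\ne\e_0$ close to $\e_0$, localize near $x_0$, and apply stationary phase
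in $y$ first. We conclude that the expansion at $x_0$ coincides with the
contribution of $u_0$ to
\begin{equation}\label{reduced}
\int e^{i\lambda H(u,\e)}\sum_j g_j(u,\e)\lambda^{-j}\,du,\qquad
H(u,\e)=q\big(x_\e(u,y(u))\big).
\end{equation}
The sum is finite, and $H$ and the $g_j$ are smooth in a full neighborhood of
$(u_0,\e_0)$. (If $m=2p$, there are no variables $u$.) The Hessian determinant
of $q(x_\e)$ at $x_0$ is the product of $(\rho|\eta|)^m$ and
$\det\partial_u^2H(u_0,\e)$. By (\ref{hess}) it has a zero of order exactly $m$
at $\e_0$, so $\partial_u^2H(u_0,\e_0)$ is invertible. Therefore the
coefficients of the expansion of (\ref{reduced}) are smooth at $\e_0$. Thus $b_k$
has no poles, and the lemma follows from (\ref{infty}).
\end{proof}

We write $U_K(c,r)=\vol_n(K\cap\{|x-c|\le r\})$ and
$J_c(\tau)=\int_{M\cap\{q_c\le\tau\}}(x-c,\nu)\,d\sigma$. For $|\xi|=1$ and
$r>0$, the divergence theorem gives
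\begin{equation}\label{div}
A_{K,\xi}(t)=-\int_{M\cap\{(x,\xi)\le t\}}(\xi,\nu)\,d\sigma,\qquad
\partial_r\big(r^{-n}U_K\big)=-r^{-n-1}J_c(r^2).
\end{equation}

\begin{proposition}\label{p:suff}
If $M$ has even multiplicities, then $V_K$, $S_K$ and $U_K$ are algebraic, and
{\rm(\ref{euler})} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{l:alg}, $M$ is algebraic. Since $M$ is compact and analytic,
$\det W\ne0$ on a dense open set. For generic $\xi$ and $c$, Lemma \ref{l:key}
therefore applies to all critical points of $(x,\xi)$ and $q_c$, and by
(\ref{hess}) their indices are even. Take $P=1$, $P=(\xi,\nu)$ and
$P=(x-c,\nu)$. Lemma \ref{l:sp} shows that $S_K$, $A_{K,\xi}$ and $J_c$ are
piecewise polynomials of bounded degree. By (\ref{sp}) and (\ref{exact}), their
break points and coefficients are semialgebraic functions of $\xi$ or $c$.
Integration in $t$ gives the same for $V_K$. For small $r$ the function
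$r^{-n}U_K$ is the volume of the unit ball if $c\in K\setminus M$, and $0$ if
$c\notin K$. As $n$ is odd, the right-hand side of the second equation in
(\ref{div}) contains only even powers of $r$, so integration produces no
logarithms. Thus $V_K$, $S_K$ and $U_K$ are semialgebraic on dense open sets,
and by continuity they are algebraic.

For $P=(\xi,\nu)$ the coefficient $b_p(\e)$ is constant. Its limit as
$\e\to+\infty$ is the coefficient $b_p$ for the phase $(\xi,\nu)$ and the
measure $(\xi,\nu)\det W\,d\sigma$. Since $\det W>0$, the Gauss map identifies
these with the corresponding data on the unit sphere. So at a critical point
$x_j$ the function $A_{K,\xi}^{(2p)}$ has the same jump as it has for the unit
ball at the point $\nu(x_j)$. The section function of that ball is
$\pi^p(1-t^2)^p/p!$. If $C$ is the constant in (\ref{euler}), the jump is $C$
when $\nu(x_j)=-\xi$ and $-C$ when $\nu(x_j)=\xi$.

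All indices are even. By Morse theory, $\chi(K\cap\{(x,\xi)\le t\})$ increases
by one at each critical point of the first kind and is unchanged at those of the
second kind. Likewise, $\chi(K\cap\{(x,\xi)\ge t\})$ decreases by one at each
point of the second kind and is unchanged at those of the first. The Euler
characteristic of the section is the sum of these two numbers minus $\chi(K)$.
This proves (\ref{euler}) for generic $\xi$, and by continuity for all
transversal hyperplanes.
\end{proof}

We turn to the converse, for which two auxiliary results are needed. The first
is obtained by the argument that Shan \cite{S} used for the volume of a convex
body. We carry it out on a double cover so as to include the area. For a
compactly supported distribution $w$ we write
$\widehat w(\xi)=\langle w,e^{i(x,\xi)}\rangle$.

\begin{lemma}\label{l:shan}
Let $K$ be an algebraically integrable smooth body. Let $\omega=\nu_n\,d\sigma$,
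or let $\omega=d\sigma$ if $S_K$ is algebraic. There is $J$ such that near every
generic $\xi\in\R^n$
\begin{equation}\label{finite}
\widehat\omega(\xi)=\sum_j\beta_j(\xi)e^{ih_j(\xi)},\qquad
\beta_j=\sum_{k=0}^Jb_k(x_j),
\end{equation}
where $x_j$ are the critical points and $h_j$ the critical values of $(x,\xi)$
on $M$. The germs $h_j$ and $\beta_j$ are algebraic, and their analytic
continuation along a loop in $\C^n$ permutes the pairs $(h_j,\beta_j)$.
\end{lemma}

\begin{proof}
By Vassiliev's results, $n=2p+1$ and an irreducible polynomial $f$ vanishes on
$M$. The integral $I(\xi,t)$ of $\omega$ over $M\cap\{(x,\xi)\le t\}$ equals
$-\xi_n\partial_tV_K$ or $S_K$, so it is semialgebraic.

Extend the scalar product bilinearly, and let
$X=\{x\in\C^n: f=0,\ (\nabla f,\nabla f)\ne0\}$. The pairs $(x,\nu)$ with
$x\in X$, $\nu\in\C\nabla f(x)$ and $(\nu,\nu)=1$ form an unramified double cover
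of $X$, possibly disconnected, with the involution $\iota(x,\nu)=(x,-\nu)$. By
equivariant resolution of singularities \cite{Ko}, this cover is dense and open
in a smooth projective variety $Y$ to which $\iota$ extends. We may assume that
$x$ extends to a morphism $Y\to\C P^n$ and that the preimage $D$ of the
hyperplane at infinity has simple normal crossings.

Let $\omega_j=(-1)^{j-1}dx_1\wedge\dots\wedge dx_n$, with $dx_j$ omitted. Our
measure $\omega$ is the restriction of the form $\omega_n$ or
$\sum\nu_j\omega_j$, which we again call $\omega$. Both forms are holomorphic on
$Y\setminus D$, the second because its square is $\sum\omega_j^2$. We have
$\iota^*\omega=\epsilon\omega$, where $\epsilon=1$ in the first case and
$\epsilon=-1$ in the second.

Fix a generic real $\xi$ and put $\ell=(x,\xi)$. For $t\in\C$ let
$Y_t\subset Y$ be the preimage of the projective hyperplane $\ell=t$. On $D$ the
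equation of $Y_t$ does not depend on $t$. By Bertini's theorem, every $Y_t$ is
smooth near $D$ and transversal to all strata of $D$. Hence the family of pairs
$(Y_t,Y_t\cap D)$ is locally trivial away from the critical values of $\ell$ on
$Y\setminus D$. Moreover, over any disc in $\C$ it is trivial in a neighborhood
of $D$.

Let $t_0$ be the minimum of $\ell$ on $M$. It is attained at one nondegenerate
point $x_0\in X$. The two points over $x_0$ are the only critical points of
$\ell$ on $Y\setminus D$ with the value $t_0$. Indeed, the critical values are
finitely many algebraic functions of $\xi$. For generic $\xi$ every critical
point can be moved holomorphically with $\xi$, and its image in $\C^n$ is then
the gradient of its critical value.

For $t$ slightly larger than $t_0$, the sphere $M\cap\{\ell=t\}$ lifts to the
vanishing cycle $\delta_1$ of one of these two points. Put
$\delta=\delta_1+\epsilon\iota\delta_1$. Its period
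$$\int_\delta\omega/d\ell=\pm2\,\partial_tI$$
is a nonzero algebraic function of $t$. Consider the $\epsilon$-eigenspaces of
$\iota$ in $H_{2p-1}(Y_t\setminus D;\Q)$ and $H_{2p-1}(Y_t;\Q)$. The
intersection form is skew-symmetric. By the Picard--Lefschetz formula \cite{V3},
the monodromy $\mathcal T$ around $t_0$ acts on both eigenspaces by
$$\mathcal T^k\zeta=\zeta\pm\tfrac k2\langle\zeta,\delta\rangle\delta .$$
If $\zeta$ lies in the monodromy orbit of $\delta$, the periods of all
$\mathcal T^k\zeta$ are branches of one algebraic function. So
$\langle\zeta,\delta\rangle=0$.

Let $\mathcal H$ be the eigenspace in $H_{2p-1}(Y_t;\Q)$, and let $\mathcal H_1$
be the span of this orbit in $\mathcal H$. The monodromy representation of a
smooth projective family is semisimple by Deligne's theorem
\cite[Th\'eor\`eme 4.2.6]{D}, so $\mathcal H_1$ has an invariant complement
$\mathcal H_2$. For $\zeta\in\mathcal H_2$ we get
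$\langle\zeta,\delta\rangle\delta\in\mathcal H_1\cap\mathcal H_2=0$. If $\delta$
were nonzero in $\mathcal H$, it would be orthogonal to both summands, contrary
to Poincar\'e duality. Therefore $\delta$ bounds in $Y_t$.

By excision, $\delta$ is homologous in $Y_t\setminus D$ to a rational cycle in
an arbitrarily small neighborhood of $D$. Given a disc in $\C$, such a cycle can
be transported over the whole disc through regular points of $\ell$. So the
period is an entire function. Being algebraic, it is a polynomial in $t$, whose
degree is bounded by that of the equation for $\partial_tI$. Thus there is $J$
such that $b_k=0$ for $k>J$ at the minimum point of every generic $\ell$.

Parametrize the pairs consisting of a critical point and a covector by
$(x,s)\in M\times\R$, $\xi=s\nu(x)$. Computed in the chart $x_1,\dots,x_{n-1}$,
the $\Lambda_k$ are meromorphic functions on this connected analytic manifold.
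For $k>J$ they vanish on an open set, hence everywhere. All indices are even by
Vassiliev's results, so Lemma \ref{l:sp} gives (\ref{finite}).

The germs $h_j$ and $\beta_j\not\equiv0$ are algebraic by (\ref{sp}), and
$\widehat\omega$ is entire. Continuation along a loop gives another expression
of the form (\ref{finite}) for the same germ. Restrict both to rays
$\lambda\xi$ and use the linear independence of the functions
$\lambda^{-k}e^{i\lambda h}$. The two sets of pairs must coincide.
\end{proof}

The largest of the $h_j$ is the support function
$h_K(\xi)=\max_{x\in K}(x,\xi)$.

\begin{proposition}\label{p:wave}
Let $K$ be an algebraically integrable smooth body. If on some nonempty open set
$|\xi|$ is a rational function of $\xi$ and $h_K(\xi)$, then $M$ has even
multiplicities.
\end{proposition}

\begin{proof}
By a {\it layer} we mean a distribution
$\psi\mapsto\sum_{l=0}^L\int_Mg_l\,\partial_\nu^l\psi\,d\sigma$, where the $g_l$
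are complex functions on $M$ with smooth semialgebraic real and imaginary parts.
Layers are preserved by differentiation and by multiplication by polynomials.
Let $w$ be a nonzero layer, written with $g_L\not\equiv0$, and let $q$ be
$(x,\xi)$ or $q_c$ with generic $\xi$ or $c$. By (\ref{sp}), as
$\lambda\to\pm\infty$,
\begin{equation}\label{layer}
\langle w,e^{i\lambda q}\rangle=\lambda^{L-p}
\Big(\sum_jC_j(\sgn\lambda)^{\mu_j}e^{i\lambda q(x_j)}+O(|\lambda|^{-1})\Big),
\qquad C_j\ne0,
\end{equation}
where $\mu_j$ is the index of the critical point $x_j$.

\smallbreak
{\it Step 1. A wave that travels only outward.} On $M\times\R$ put
$\xi=s\nu(x)$ and $h=(x,\xi)$. Let $\F=\C(\xi,h)$ be the field of meromorphic
functions that they generate. It has finite degree $d$ over $\C(\xi)$, so it is
closed under differentiation in $\xi$, and it contains $x=\nabla_\xi h$. By
hypothesis $s$ agrees with an element of $\F$ on an open set. Since $M\times\R$
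is connected, $s\in\F$. At the critical point $x_j$ the function $s$ takes the
value $s_j=(\xi,\nu(x_j))=\pm|\xi|$.

Take $\omega=\nu_n\,d\sigma$ in (\ref{finite}), and put $u_j=\beta_je^{ih_j}$.
In the chart $x_1,\dots,x_{n-1}$ the density of $\omega$ is $\pm1$, and the
Taylor coefficients of the phase lie in $\F$. By (\ref{sp}), up to a constant
factor $u_j$ is the value at $(x_j,s_j)$ of $|R|^{-1/2}Be^{ih}$. Here
$R,B\in\F$, the function $R$ is homogeneous in $s$, and $B=1+O(1/s)$ is a
polynomial in $1/s$. Let $\theta=\sum\xi_l\,\partial/\partial\xi_l=s\,\partial_s$.
Then
$$\theta^ku_j=c_k(x_j,s_j)\,u_j,\qquad c_k\in\F,\qquad
c_k=(ih)^k+O(s^{k-1})\quad(s\to\infty).$$
The elements $c_0,\dots,c_{d-1}$ are linearly independent over $\C(\xi)$.
Otherwise the terms of highest order in $s$ of a relation would give an equation
for $h$ of degree less than $d$. Hence $Qs=\sum_{k<d}Q_kc_k$ for some
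polynomials $Q\ne0$ and $Q_k$ in $\xi$. Define layers $w_0\ne0$ and $w_1$ by
$$\widehat w_0=Q\widehat\omega=Q\sum_ju_j,\qquad
\widehat w_1=i\sum_kQ_k\theta^k\widehat\omega=Q\sum_jis_ju_j .$$
Let $v(x,t)$ be the solution of $v_{tt}=\Delta v$ with $v(\cdot,0)=w_0$ and
$v_t(\cdot,0)=w_1$. It has compact support for each $t$. In a conic neighborhood
of any generic $\xi$,
$$\widehat v(\xi,t)=\widehat w_0\cos t|\xi|+\widehat w_1\frac{\sin t|\xi|}{|\xi|}
=Q\sum_j\beta_j\,e^{i(h_j+ts_j)}.$$

\smallbreak
{\it Step 2. The wave is supported on a hypersurface.} Let $F(x,t)$ be a nonzero
polynomial vanishing on the $n$-dimensional semialgebraic set
$\{(x+t\nu(x),t):x\in M,\ t\in\R\}$. Multiplication by $F$ acts on Fourier
transforms as $F(-i\nabla_\xi,t)$, and
$\nabla_\xi(h_j+ts_j)=x_j+t\nu(x_j)$. So each application of this operator
lowers the degree of the amplitudes in $\xi$ by at least one. For $N>\deg Q$ we
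obtain, on each of our cones,
$$\widehat{F^Nv}=\sum_ja_j(\xi,t)\,e^{i(h_j+ts_j)}.$$
The $a_j$ are polynomials in $t$ whose coefficients are finite sums of
homogeneous analytic functions of $\xi$ of degree at most $-p-1$.

Suppose that on some cone not all $a_j$ are zero, and let $t^k$ be the lowest
power of $t$ occurring in them. By the wave equation,
$\partial_t^k(F^Nv)|_{t=0}$ is a layer. On the cone its Fourier transform is
$\sum_j\partial_t^ka_j(\xi,0)e^{ih_j}$. This function is not identically zero,
and it is $O(\lambda^{-p-1})$ along rays $\lambda\xi$, which contradicts
(\ref{layer}). So $\widehat{F^Nv}$ vanishes on a dense set, and $F^Nv=0$.

\smallbreak
{\it Step 3. The indices are even.} The even part of $v$ in $t$ is
$\cos(t\sqrt{-\Delta})\,w_0$, and it vanishes where $F(x,t)F(x,-t)\ne0$. Since
$n=2p+1$, for $t>0$ the convolution kernel of $\cos(t\sqrt{-\Delta})$ is a
nonzero constant times $t\,\delta^{(p)}(t^2-|x|^2)$, where $\delta$ is the Dirac
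distribution; see \cite[Section 6.2]{H}.

Let $m_c$ be the push-forward of $w_0$ under $q_c$. On the open set of $(c,t)$,
$t>0$, for which $t^2$ is not a critical value of $q_c|_M$, the function
$m_c^{(p)}(t^2)$ is smooth. We have shown that it vanishes on a dense subset, so
it vanishes throughout. For generic $c$, the distribution $m_c^{(p)}$ is thus
supported at the finitely many critical values. Taking its Fourier transform, we
get
$$\lambda^p\langle w_0,e^{i\lambda q_c}\rangle=\sum_jP_j(\lambda)e^{i\lambda q_c(x_j)},
\qquad\lambda\in\R,$$
with polynomials $P_j$. These are the same for both signs of $\lambda$, so
(\ref{layer}) forces every $\mu_j$ to be even. Lemma \ref{l:index} completes the
proof.
\end{proof}

\begin{theorem}\label{t:main}
For a smooth body $K$ in $\R^n$, $n\ge2$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] At every point of $\partial K$, each principal curvature has even
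multiplicity.
\item[\rm(b)] The volume $V_K$ and the area $S_K$ cut off by hyperplanes are both
algebraic.
\item[\rm(c)] The body $K$ and at least one parallel body $K_\e$ are algebraically
integrable.
\item[\rm(d)] The image of $K$ under every inversion with center outside $K$ is
algebraically integrable.
\item[\rm(e)] The volume $U_K$ cut off by spheres is algebraic.
\end{enumerate}
If these conditions hold, then $n$ is odd, all parallel bodies are algebraically
integrable, and {\rm(\ref{euler})} is valid.
\end{theorem}

\begin{proof}
Condition (a) is preserved by inversions and by passing to parallel bodies. So
by Proposition \ref{p:suff} it implies all the other statements.

Suppose that $K$ is algebraically integrable and (a) fails. By Proposition
\ref{p:wave}, the germ of $|\xi|$ at a generic point does not belong to
$\C(\xi,h_K)$. The monodromy group of a finite collection of algebraic functions
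is its Galois group. Hence there is a loop, avoiding the singularities of all the
algebraic functions under consideration, along which
\begin{equation}\label{loop}
h_K\mapsto h_K,\qquad |\xi|\mapsto-|\xi| .
\end{equation}
We show that such a loop is incompatible with (b) and with (c).

If (b) holds, Lemma \ref{l:shan} shows that the loop fixes the amplitude of
$e^{ih_K}$ for both choices of $\omega$. It then fixes the ratio of their leading
homogeneous terms. This ratio is $\nu_n=\xi_n/|\xi|$, a contradiction.

If (c) holds, we may exchange the two bodies and assume that $\e<0$. Then
$h_K+\e|\xi|$ is a critical value of $(x,\xi)$ on $\partial K_\e$. By
(\ref{loop}) and Lemma \ref{l:shan} for $K_\e$, so is $h_K-\e|\xi|$. This value
exceeds $h_K$, although $K_\e\subset K$.

Assume (d). Then $n$ is odd. Let $\kappa$ lie strictly between two consecutive
principal curvatures at $x\in M$. The sphere or hyperplane of curvature $\kappa$
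tangent to $M$ at $x$ contains a point $c\notin K$, and
$\kappa=2(x-c,\nu)/|x-c|^2$. Apply Vassiliev's parity result to the image of $K$
under the inversion centered at $c$. By (\ref{inversion}), the number of
principal curvatures below $\kappa$, counted with multiplicity, is even. This
gives (a).

Finally, assume (e). For $|\xi|=1$ we have
$V_K(\xi,t)=\lim_{r\to\infty}U_K((t-r)\xi,r)$, so $V_K$ is semialgebraic. Thus
$n$ is odd and $M$ is algebraic. By (\ref{div}), $J_c$ is semialgebraic. For
generic $c$ we have $(x-c,\nu)\ne0$ at the critical points of $q_c$, so their
indices are even by Lemma \ref{l:sp}(ii). Now (a) follows from Lemma
\ref{l:index}.
\end{proof}

For tubes, the volume function of a single body is enough.

\begin{theorem}\label{t:tube}
Let $N\subset\R^n$ be a closed connected smooth submanifold of codimension at
least two, and let $K$ be a tube around $N$. Then $K$ is algebraically integrable
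if and only if the codimension of $N$ is odd and, for every normal vector, all
eigenvalues of the shape operator of $N$ have even multiplicities.
\end{theorem}

\begin{proof}
Let $\e$ be the radius. At the boundary point $z+\e\nu$, $z\in N$, one principal
curvature is $1/\e$, with multiplicity $\mathrm{codim}\,N-1$. The others are
$-\kappa/(1-\e\kappa)\ne1/\e$, where $\kappa$ runs over the eigenvalues of the
shape operator of $N$ in the direction $\nu$. So the stated condition says that
$\partial K$ has even multiplicities, and it is sufficient by Proposition
\ref{p:suff}.

Suppose that $K$ is algebraically integrable and the condition fails. As before,
there is a loop (\ref{loop}). If $z$ maximizes $(x,\xi)$ on $N$, then both points
$z\pm\e\xi/|\xi|$ are critical on $\partial K$, with values $h_K$ and
$h_K-2\e|\xi|$. By Lemma \ref{l:shan}, $h_K+2\e|\xi|$ is also a critical value,
which is impossible.
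\end{proof}

The condition on the shape operators holds for round spheres of even dimension,
and more generally for any hypersurface with even multiplicities placed in a
larger space. This covers the tubes and the iterated tubes of \cite{V2}. The
condition is also inherited by products. The following examples have a different
topology.

\begin{corollary}
Let $G$ be a compact connected Lie group, and give its Lie algebra $\mathfrak g$
an invariant scalar product. Let $\R^n=\mathfrak g\oplus\R^k$ with $n$ odd. Then
every tube in $\R^n$ around an adjoint orbit of codimension at least two is
algebraically integrable. There is also an algebraically integrable smooth body
in $\R^7$ whose boundary is diffeomorphic to the flag manifold $SU(3)/T^2$.
\end{corollary}

\begin{proof}
The normal space in $\mathfrak g$ to the orbit at $z$ is the centralizer of $z$.
So for any normal vector $\nu$, some maximal torus fixes both $z$ and $\nu$. This
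torus commutes with the shape operator. It has no nonzero fixed tangent vectors,
because the tangent space is a sum of root planes. Hence all eigenspaces, and the
orbit itself, have even dimension, and Theorem \ref{t:tube} applies.

A regular adjoint orbit of $SU(3)$ is a hypersurface in a sphere $S^7$, with even
multiplicities by the same argument. Stereographic projection from a point
outside the orbit preserves the multiplicities, and Theorem \ref{t:main} applies
to the body bounded by the image.
\end{proof}

\end{document}
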